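\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title{On the Free Energy of Disclinations and $\Z_2$-Vortices\\
in Planar Models at Positive Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the lattice Landau-de Gennes model on a large planar domain at a fixed
positive temperature. At zero temperature, non-contractible boundary data force a
defect of logarithmically large energy. We prove that at every positive
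temperature any two smooth boundary data, homotopic or not, have asymptotically
the same partition function and the same Gibbs measure outside a thin boundary
layer. For every smooth $SO(3)$-invariant pair interaction of finite range,
including the triangular Heisenberg antiferromagnet, we prove that the vorticity
modulus vanishes and that the two topological sectors on the torus have
asymptotically equal weight. Hence the phase of bound $\Z_2$-vortices proposed by
Kawamura and Miyashita, as defined by this order parameter, does not exist. For
the $\RP^3$ model at low temperature $1/\beta$ we show that vortices nevertheless
appear bound on all lengths up to $\exp(c\beta^2)$.
\end{abstract}

\section{Introduction}

This paper concerns the effect of thermal fluctuations on a topological defect in
a two-dimensional nematic liquid crystal. Let $\Omega\subset\R^2$ be a bounded,
simply-connected domain with smooth boundary. Let $\cP\cong\RP^2$ be the set of
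rank-one orthogonal projections of $\R^3$, let $\Sigma$ be its convex envelope,
and let $W(u)=\frac12{\rm tr}((u-u^2)^2)$. For large $L$ put
$\Lambda_L=L\Omega\cap\Z^2$, and denote by $s(x)$ the point of $\partial\Omega$
closest to $x/L$. Given a smooth map $g:\partial\Omega\to\cP$, extend each
$u:\Lambda_L\to\Sigma$ by $u_x=g(s(x))$ to the neighboring sites outside
$\Lambda_L$, and define
\begin{equation}\label{LdG}
E(u)=\sum_{\{x,y\}}\frac{|u_x-u_y|^2}{2}+\sum_{x\in\Lambda_L}\frac{W(u_x)}{\eps^2},
\qquad Z_L(g)=\int_{\Sigma^{\Lambda_L}}e^{-\beta E(u)}\,du .
\end{equation}
The first sum runs over the nearest-neighbor pairs that meet $\Lambda_L$. The
inverse temperature $\beta>0$ and the correlation parameter $\eps>0$ are fixed.
We write $\mu_{L,g}$ for the Gibbs measure $Z_L(g)^{-1}e^{-\beta E}du$. If each
$u_x$ is instead integrated against the invariant measure on $\cP$, one obtains
the Lebwohl-Lasher model.

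The energy \eqref{LdG} is the discrete form of the functional studied by Golovaty
and Montero \cite{GM} and by Canevari \cite{Can}, with $1/L$ as the small
parameter. These authors showed that if $g$ is not contractible, then the minimal
energy diverges logarithmically and the minimizers develop exactly one interior
defect. Our first result says that neither feature survives at any positive
temperature.

\begin{theorem}\label{thm1}
Let $\beta,\eps>0$ and $0<\eta<1$, and let $g_0,g_1:\partial\Omega\to\cP$ be
smooth maps, not necessarily homotopic. There are $C,\alpha>0$ such that, for
$L\ge C$,
$$
\left|\ln\frac{Z_L(g_1)}{Z_L(g_0)}\right|\le CL^{-\alpha}.
$$
Moreover, let $\mu^\eta_{L,g}$ be the law under $\mu_{L,g}$ of the restriction of
$u$ to
$\Lambda_L^\eta=\{x\in\Lambda_L:{\rm dist}(x,\partial(L\Omega))>L^\eta\}$. Then
$$
\sup\left|\ln\frac{d\mu^\eta_{L,g_1}}{d\mu^\eta_{L,g_0}}\right|\le CL^{-\alpha}.
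$$
The same statements hold for the Lebwohl-Lasher model.
\end{theorem}

The second estimate applies to every event in the bulk, including
rotation-invariant events that involve the number, parity and positions of
defects. Thus no observation made in $\Lambda_L^\eta$ can detect the homotopy
class of the boundary data.

To state the next result, call a lattice system an {\em invariant model} if it
is given by the following data.
\begin{enumerate}
\item A compact invariant subset $\Sigma$ of a Euclidean space on which $SO(3)$
acts by linear isometries, and an invariant probability measure $\lambda$ on
$\Sigma$.
\item A finite set $\mathcal V\subset\Z^2\setminus\{0\}$ and, for each
$v\in\mathcal V$, a smooth function $V_v$ on the square of the Euclidean space
with $V_v(k\sigma,k\sigma')=V_v(\sigma,\sigma')$ for all $k\in SO(3)$.
\end{enumerate}
The Boltzmann weight is $e^{-H}\prod_x d\lambda(\sigma_x)$ with
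$H=\sum_{x,v}V_v(\sigma_x,\sigma_{x+v})$, so the temperature is absorbed in $V_v$
and $\lambda$. The two nematic models above are invariant models, with $SO(3)$
acting by conjugation. So is the Heisenberg antiferromagnet on the triangular
lattice, where $\Sigma=\mathbb S^2$, $\mathcal V=\{(1,0),(0,1),(1,1)\}$ and
$V_v=\beta\,\sigma\cdot\sigma'$. So is the {\em $\RP^3$ model}, where
$\Sigma=SO(3)$ carries the left action and the Haar measure,
$\mathcal V=\{(1,0),(0,1)\}$ and $V_v=\frac\beta2|\sigma-\sigma'|^2$ in the
Frobenius norm.

\begin{theorem}\label{thm2}
The following statements hold for every invariant model.
\begin{enumerate}
\item[(i)] Let $\sigma^0\in\Sigma^{\Z^2}$, let $h:\partial\Omega\to SO(3)$ be a
smooth loop, and let $Z_L[h]$ be the partition function on $\Lambda_L$ with
exterior spins $h(s(x))\sigma^0_x$. Then, for large $L$,
$|\ln Z_L[h]-\ln Z_L[I]|\le C$ with $C$ independent of $L$ and $\sigma^0$.
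\item[(ii)] For commuting $k_1,k_2\in SO(3)$, let $Z_L(k_1,k_2)$ be the partition
function on the torus of side $L$ with the twisted boundary conditions
$\sigma_{x+Le_j}=k_j\sigma_x$, $j=1,2$. Then
$$
\lim_{L\to\infty}\frac{Z_L(k_1,k_2)}{Z_L(I,I)}=1 .
$$
\end{enumerate}
\end{theorem}

The case of interest in (ii) is $k_1={\rm diag}(1,-1,-1)$ and
$k_2={\rm diag}(-1,1,-1)$. No continuous $SO(3)$-valued field satisfies these
boundary conditions, so they force a vortex. Our last theorem shows that the
limit in (ii) is then reached only on very large tori.

\begin{theorem}\label{thm3}
For the $\RP^3$ model and these $k_1,k_2$ there are absolute constants $c,C>0$
such that, if $\beta\ge C$ and $L$ is even with $C\le L\le e^{c\beta^2}$, then
$$
\frac{Z_L(k_1,k_2)}{Z_L(I,I)}\le\exp\big(-c\beta\min\{\beta,\ln L\}\big).
$$
\end{theorem}

We now describe the question that motivates these results. If the order parameter
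is restricted to the plane, a nematic becomes an XY model. Its low-temperature
phase, in which vortices are bound in pairs, was constructed by Fr\"ohlich and
Spencer \cite{FS}. Without this restriction the vacuum manifold has fundamental
group $\Z_2$. A single defect still has logarithmic energy, so the usual
energy-entropy argument again suggests binding at low temperature. Kawamura and
Miyashita \cite{KM} proposed such a {\em $\Z_2$-vortex transition} in 1984 for the
triangular antiferromagnet. Its order parameter is the {\em vorticity modulus}
\cite{KK}, the coefficient of $\ln L$ in the free energy of an isolated vortex,
which is supposed to be positive in the bound phase. Simulations of the
antiferromagnet \cite{KYO} and of the $\RP^3$ model \cite{OK} have been read as
supporting this picture. For the Lebwohl-Lasher model a topological transition
was reported in \cite{KZ,FPB}, and arguments against it were given in
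\cite{Has,DDL}.

There has been much recent progress on spin correlations. Exponential decay at all
temperatures for the ferromagnetic $O(n)$ models with $n\ge3$ was proved by OpenAI
\cite{OAI} and by Ding, Huang and Yang \cite{DHY}. Oshikawa \cite{Osh} proved that
the order parameter correlations of the $\RP^2$ model decay faster than any power.
Such statements do not by themselves decide the vortex question, since in the
scenario of \cite{KM,KYO} the spin correlation length is finite on both sides of
the transition.

Theorems \ref{thm1} and \ref{thm2}(i) show that the vorticity modulus is zero at
every positive temperature. Theorems \ref{thm1} and \ref{thm2}(ii) show more: the
cost of the topological charge tends to zero. Theorem \ref{thm3} gives a reason
why simulations see something else. At low temperature the vortex free energy is
at least $c\beta\ln L$ up to $L=e^{\beta}$, and at least $c\beta^2$ from there up
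to $L=e^{c\beta^2}$, whereas the spin correlation length is expected to be only
$e^{O(\beta)}$. We do not prove that the bulk free energy is analytic in $\beta$.
That is false in the generality of Theorem \ref{thm2}, since some invariant models
have first-order transitions \cite{vES}.

As in \cite{GM}, the main object is the current associated with rotations. Our
starting point is that its mean decays faster than any power of the distance to
the fixed spins (Proposition \ref{bulk}). The mechanism behind this fact, that
rapidly oscillating rotations about two axes imitate a slow twist about the third,
is that of the rotation estimate in \cite{OAI}. We claim no novelty for the
proposition. We prove it because we need it for general interactions and arbitrary
exterior spins. From it we derive a decay estimate for the current at an anchored
boundary, which makes homotopies of the boundary data asymptotically free of cost.
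No homotopy changes the topological charge. To change it, we show that a charge
can be inserted at bounded cost at any of many separated places, and that
positivity of the Boltzmann weights then forces the two parities to balance.
Theorem \ref{thm3} is independent of all this. It combines Gaussian domination
\cite{FSS} and the diamagnetic inequality \cite{BFS} with the method of detecting
a topological obstruction through local averages on all scales, as in \cite{BBM}.

Section 2 fixes the notation. Sections 3, 4 and 5 contain the proofs of Theorems
\ref{thm1}, \ref{thm2} and \ref{thm3}, respectively. Proposition \ref{bulk} is
proved in the Appendix.

\section{Notation}

Fix an invariant model. A {\em bond} is a pair $e=(x,y)$ with
$y=x+v$ and $v\in\mathcal V$. We say that $e$ starts at $x$, and we write
$V_e=V_v(\sigma_x,\sigma_y)$ and $df(e)=f(y)-f(x)$. Set
$$
\varrho=\max_{v\in\mathcal V}|v|_\infty,\qquad
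B_r(x)=\{y\in\Z^2:|y-x|_\infty\le r\}.
$$
In a finite system the spins at the {\em free} sites are integrated and the others
are {\em fixed}. The Hamiltonian $H$ is the sum of $V_e$ over a finite set of
bonds that contains all bonds meeting a free site. We write $Z$ for the partition
function and $\av{\cdot}$ for the expectation. If $H$ is changed by at most
$\delta$ in the supremum norm, then $\av F$ changes by at most
$2\delta\|F\|_\infty$. Outside Section 5, constants may depend on the model, on
$\Omega$ and on $\eta$, but not on $L$ or on the fixed spins.

We identify $X\in\R^3$ with the antisymmetric matrix $X\times\cdot\,$, so that
$e^X\in SO(3)$, and we write $X\sigma$ for the infinitesimal action on a spin. Let
$$
D_x^XF=\frac{d}{dt}\Big|_{t=0}F(\dots,e^{-tX}\sigma_x,\dots),\qquad
D_x^a=D_x^{e_a},\quad a=1,2,3 .
$$
Then $[D_x^X,D_x^Y]=D_x^{X\times Y}$, and derivatives at different sites commute.
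Since $\lambda$ is invariant,
\begin{equation}\label{ibp}
\av{D_x^XF}=\av{F\,D_x^XH}\qquad\mbox{if $x$ is free.}
\end{equation}
The {\em current} through $e=(x,y)$ is the vector $J_e\in\R^3$ with components
$$
J_e^a=D_y^aV_e=-D_x^aV_e .
$$
It is bounded, and it is equivariant: $J_e(k\sigma)=kJ_e(\sigma)$ for
$k\in SO(3)$.

Suppose that the fixed spins depend on a parameter $t$, with
$\partial_t\sigma_x=X(x)\sigma_x$. Extend $X$ to the free sites in any way. By
\eqref{ibp} with $F=1$,
\begin{equation}\label{deriv}
\frac{d}{dt}\ln Z=\Big\langle\sum_xD_x^{X(x)}H\Big\rangle
=\sum_e dX(e)\cdot\av{J_e}.
\end{equation}

\begin{proposition}\label{bulk}
For every $A>0$ there is a constant $C_A$ such that, if $e$ starts at $x$ and all
sites of $B_r(x)$ are free, then $|\av{J_e}|\le C_A(1+r)^{-A}$.
\end{proposition}

Finally, we parametrize $\partial\Omega$ by $s\in\R/\Z$ at constant speed. We put
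$d(x)={\rm dist}(x,\partial(L\Omega))$, and $d(e)=d(x)$ if $e$ starts at $x$. In a
neighborhood of $\partial(L\Omega)$ of width proportional to $L$, the function
$Ls(x)$ and the signed distance are coordinates that are bi-Lipschitz uniformly in
$L$. For $r,t\ge1$, a box $B_r(z)$ contains at most $Crt$ sites with $d\le t$.
Therefore
\begin{equation}\label{count}
\sum_{x\in B_r(z)}(1+d(x))^{-3}\le Cr .
\end{equation}

\section{Proof of Theorem \ref{thm1}}

We divide the argument into four lemmas. The first one, which holds for any
finite-range system, is the step that changes the topological charge.

\begin{lemma}\label{parity}
Let $U_1,\dots,U_m$ be sets of free sites such that no bond meets two of them. For
each $i$, suppose that we are given a modification of the terms of $H$ that meet
$U_i$. Assume that, whatever the spins outside $U_i$, this modification multiplies
the partition function of $U_i$ by a factor $q_i\in[C_0^{-1},C_0]$. For
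$I\subset\{1,\dots,m\}$, let $Z_I$ be the full partition function with the
modifications $i\in I$. If $Y_0,Y_1>0$ satisfy
$$
\left|\ln\frac{Z_I}{Y_{|I|\bmod2}}\right|\le\delta\qquad\mbox{for all }I,
$$
then, with $\kappa=(C_0-1)/(C_0+1)$,
$$
\left|\ln\frac{Y_1}{Y_0}\right|\le2\delta+\ln\frac{1+\kappa^m}{1-\kappa^m}.
$$
\end{lemma}

\begin{proof}
Integrating first over the spins in the sets $U_i$, we find that
$Z_I=Z_\emptyset\av{\prod_{i\in I}q_i}$. Since $|1-q_i|\le\kappa(1+q_i)$,
$$
\Big|\sum_I(-1)^{|I|}Z_I\Big|
=Z_\emptyset\Big|\Big\langle\prod_{i=1}^m(1-q_i)\Big\rangle\Big|
\le\kappa^mZ_\emptyset\Big\langle\prod_{i=1}^m(1+q_i)\Big\rangle
=\kappa^m\sum_IZ_I .
$$
So the ratio of the sum over odd $|I|$ to the sum over even $|I|$ lies between
$\frac{1-\kappa^m}{1+\kappa^m}$ and its reciprocal. Each of the two sums has
$2^{m-1}$ terms, and the claim follows.
\end{proof}

Put $w=L^\eta$, and call $\Lambda_L\setminus\Lambda_L^\eta$ the {\em collar}. We
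fix an arbitrary configuration $\tau$ on $\Lambda_L^\eta$, leave the collar free,
and let $H$ contain all bonds that meet $\Lambda_L$. We denote by $\TV(X)$ the
total variation of a function $X$ on $\R/\Z$, jumps included. Throughout, $L$ is
large. The next lemma holds for every invariant model.

\begin{lemma}\label{variation}
Suppose that the spins outside $\Lambda_L$ move according to
$\partial_t\sigma_x=X(s(x))\sigma_x$. If
\begin{equation}\label{theta}
|\av{J_e}|\le\theta\,(1+d(e))^{-3}\qquad\mbox{whenever }d(e)\le w/2,
\end{equation}
then
$$
\left|\frac{d}{dt}\ln Z\right|\le C\theta\,\TV(X)+CL^{-1}\|X\|_\infty .
$$
Condition \eqref{theta} always holds with a constant $\theta=C$. The estimate with
$\theta=C$ remains true if only the part of the collar that lies over an arc of
$\partial(L\Omega)$ is free, provided the support of $X$ lies in that arc at
distance at least $2w$ from its ends.
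\end{lemma}

\begin{proof}
Apply \eqref{deriv} to the field that equals $X(s(x))$ if $x\notin\Lambda_L$ or
$d(x)\le w/2$, and vanishes elsewhere. At most $CL$ bonds cross the level $d=w/2$.
Each of them starts at the center of a free box of radius $w/4$, so its mean
current is at most $CL^{-2}$ by Proposition \ref{bulk} with $A=2/\eta$. These
bonds contribute at most $CL^{-1}\|X\|_\infty$.

For any other contributing bond, $|dX(e)|$ is bounded by the variation of $X$ on
an interval of length $C/L$ around $s(x)$. For each integer $j\ge0$, the intervals
that belong to the bonds with $j\le d(e)<j+1$ have bounded overlap. Hence these
bonds contribute at most $C\theta(1+j)^{-3}\TV(X)$, and we sum over $j$.

If $C\le d(x)\le w/2$, then $B_{d(x)/2}(x)$ is free. So Proposition \ref{bulk}
gives \eqref{theta} with $\theta=C$. In the situation of the last sentence of the
lemma, the boxes around the contributing bonds are still free.
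\end{proof}

To make $\theta$ small we need an estimate at the boundary itself. From now on the
model is one of the two nematic models.

\begin{lemma}\label{boundary}
There are $C,\alpha_0>0$ with the following property. Let $e$ be a bond that meets
$\Lambda_L$ and starts at $x$, and let the free set be $\Lambda_L\cap B_r(x)$ with
$r\ge1$. Suppose that all spins outside $\Lambda_L$ are equal to the same
$p\in\cP$, while the other fixed spins are arbitrary. Then
$|\av{J_e}|\le Cr^{-\alpha_0}$.
\end{lemma}

\begin{proof}
Write $B_r=B_r(x)$, and let $\Phi_r$ be $\av{J_e}$ regarded as a function of the
spins in $\Lambda_L\setminus B_r$. By conditioning, $\|\Phi_r\|_\infty$ is
non-increasing in $r$. It suffices to find $\nu>0$ such that
\begin{equation}\label{contract}
\|\Phi_{8r}\|_\infty\le(1-\nu)\|\Phi_r\|_\infty
\qquad\mbox{for all integers }r\ge\varrho .
\end{equation}
For such $r$, the function $\Phi_r$ depends only on the restriction $\zeta$ of the
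configuration to $\Lambda_L\cap B_{2r}$. Let $\mathbb D$ be the group that consists
of the identity and the half-turns about three orthogonal axes, one of which is
the range of $p$. Every $k\in\mathbb D$ fixes $p$, so
$\Phi_r(k\zeta)=k\Phi_r(\zeta)$. Also $\sum_{k\in\mathbb D}k=0$ as a matrix acting
on $\R^3$.

Take $\Lambda_L\cap B_{8r}$ as the free set, and let $q(\zeta)$ be the density of
the law of $\zeta$. We claim that
\begin{equation}\label{flip}
q(k\zeta)\ge\nu\,q(\zeta)\qquad\mbox{for }k\in\mathbb D,
\end{equation}
where $\nu>0$ is independent of $r$, $L$ and the fixed spins.

Up to normalization, $q(\zeta)$ is the partition function with free set
$\Lambda_L\cap(B_{8r}\setminus B_{2r})$, where $H$ contains all bonds that meet
$\Lambda_L\cap B_{8r}$. Write $k=e^X$ with $|X|\le\pi$, and let $R\in[4r,6r]$ be
an integer. Rotate all fixed spins in $B_R$, both $\zeta$ and the copies of $p$,
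by $e^{tX}$ for $0\le t\le1$. Since $k$ fixes $p$, this carries $q(\zeta)$ to
$q(k\zeta)$. Apply \eqref{deriv} to the field $X{\bf1}_{B_R}$ and use Proposition
\ref{bulk}. This gives
$$
\left|\ln\frac{q(k\zeta)}{q(\zeta)}\right|
\le C\sum_{e'}\big(1+\min\{d(e'),r\}\big)^{-3},
$$
where $e'$ runs over the bonds of $H$ that join $B_R$ to its complement. A given
bond occurs for at most $\varrho$ values of $R$. By \eqref{count}, the average of
the right-hand side over $R$ is at most $C(r+r^2r^{-3})/r\le C$. This proves
\eqref{flip}.

The function $\bar q(\zeta)=\min_{k\in\mathbb D}q(k\zeta)$ is
$\mathbb D$-invariant, so $\int\Phi_r\bar q=0$. Moreover $\nu q\le\bar q\le q$.
Therefore
$$
|\Phi_{8r}|=\Big|\int\Phi_r\,(q-\bar q)\Big|\le(1-\nu)\|\Phi_r\|_\infty,
$$
which is \eqref{contract}.
\end{proof}

Let $Z(g,\tau)$ be the partition function of the collar with boundary data $g$.

\begin{lemma}\label{homotopy}
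There are $C,\alpha_1>0$ with the following property. Let $g_t:\R/\Z\to\cP$,
$0\le t\le1$, be Lipschitz loops with $\partial_tg_t=X_tg_t$, where
$$
\|\partial_sg_t\|_\infty+\|X_t\|_\infty+\TV(X_t)\le M,\qquad M\ge1 .
$$
Then $|\ln Z(g_1,\tau)-\ln Z(g_0,\tau)|\le CM^2L^{-\alpha_1}$ for every $\tau$.
\end{lemma}

\begin{proof}
Let $e$ start at $x$, with $d(e)\le w/2$, and take $r=L^{\eta/4}$. Then
$\Lambda_L\cap B_r(x)$ lies in the collar. Condition on all other spins, and
replace the boundary data by the constant $p=g_t(s(x))$. This changes $J_e$, and
each of at most $Cr^2$ terms of the conditional Hamiltonian, by at most $CMr/L$.
By Lemma \ref{boundary},
$$
|\av{J_e}|\le Cr^{-\alpha_0}+CMr^3/L\le CML^{-2\alpha_1}
$$
for some $\alpha_1\in(0,1)$. Proposition \ref{bulk} also gives
$|\av{J_e}|\le C(1+d(e))^{-6}$. The geometric mean of the two bounds yields
\eqref{theta} with $\theta=CML^{-\alpha_1}$. Now apply Lemma \ref{variation} and
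integrate in $t$.
\end{proof}

Any fixed smooth homotopy satisfies the hypothesis for some $M$. Indeed, write
locally $g_t=n\otimes n$ with $|n|=1$ and take $X_t=n\times\partial_tn$, which
does not depend on the sign of $n$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $p=e_3\otimes e_3$, and for $j\ge0$ let $\gamma_j(s)$ be the image of $p$
under the rotation $e^{j\pi se_1}$. Every smooth loop in $\cP$ is smoothly
homotopic to $\gamma_0$ or to $\gamma_1$, and $\gamma_j$ is homotopic to
$\gamma_{j\bmod2}$. We compare $Y_0=Z(\gamma_0,\tau)$ with
$Y_1=Z(\gamma_1,\tau)$.

Let $m=\lceil C_*\ln L\rceil$, where $C_*$ is chosen below. Put $\ell=1/(4m)$ and
$s_i=(4i-3)\ell$ for $1\le i\le m$. Let $\vartheta_i:[0,1]\to[0,\pi]$ vanish up to
$s_i$, increase linearly to $\pi$ on $[s_i,s_i+\ell]$, and equal $\pi$ afterwards.
For $I\subset\{1,\dots,m\}$, let $g_I(s)$ be the image of $p$ under
$\exp(\sum_{i\in I}\vartheta_i(s)e_1)$. Thus $g_I$ makes a half-turn on
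$[s_i,s_i+\ell]$ for each $i\in I$ and equals $p$ elsewhere. Let $U_i$ be the part
of the collar that lies over $[s_i-\ell,s_i+2\ell]$. For large $L$ no bond meets
two of these sets.

Inserting the $i$-th half-turn modifies only terms that meet $U_i$. It can be done
by moving the boundary spins for unit time with the velocity field
$X=\vartheta_i{\bf1}_{[s_i,s_i+\ell]}\,e_1$, for which $\TV(X)=2\pi$. The jump of
$X$ at $s_i+\ell$ leaves no trace at the final time, because $e^{\pi e_1}$ fixes
$p$. By the last part of Lemma \ref{variation}, the factors $q_i$ of Lemma
\ref{parity} lie in $[C_0^{-1},C_0]$, with $C_0$ independent of $C_*$ once $L$ is
large.

Next we compare $Z_I=Z(g_I,\tau)$ with $Y_{|I|\bmod2}$. Linear interpolation of
the angle joins $g_I$ to $\gamma_{|I|}$ with $M\le Cm$. The loop
$s\mapsto e^{4\pi se_1}$ is contractible in $SO(3)$. Letting one fixed smooth
contraction of it act on $\gamma_j$, we join $\gamma_{j+4}$ to $\gamma_j$ with
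$M\le C(j+1)$. Two more fixed homotopies join $\gamma_2$ to $\gamma_0$ and
$\gamma_3$ to $\gamma_1$. By Lemma \ref{homotopy}, the hypothesis of Lemma
\ref{parity} holds with $\delta=Cm^3L^{-\alpha_1}$. Choose $C_*$ so that
$\kappa^m\le L^{-1}$. Then $|\ln(Y_1/Y_0)|\le CL^{-\alpha}$ with
$\alpha=\alpha_1/2$.

Applying Lemma \ref{homotopy} to the data $g_0$ and $g_1$ of the theorem, we
conclude that
$$
\sup_\tau\left|\ln\frac{Z(g_1,\tau)}{Z(g_0,\tau)}\right|\le CL^{-\alpha}.
$$
Up to a factor independent of $g$, the partition function $Z_L(g)$ is the integral
of $Z(g,\tau)$ over $\tau$. The density of $\mu^\eta_{L,g}$ is $Z(g,\tau)$ divided
by this integral. Both assertions follow.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

\begin{proof}[Proof of (i)]
Regard $h$ as a path on $[0,1]$. It can be deformed to the constant path $I$
through smooth paths $h_t$, which need not be closed. The velocity
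$X_t=(\partial_th_t)h_t^{-1}$ is bounded and has bounded variation on $\R/\Z$,
with at most one jump. Lemma \ref{variation} with $\eta=1/2$ bounds the change of
the logarithm of the partition function of the collar, uniformly in $\tau$ and
$\sigma^0$. Integrating over $\tau$ gives (i).
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\omega$ be a smooth connection on a principal $SO(3)$-bundle over
$\R^2/\Z^2$. Choose a frame at each point $x/L$ with $x\in(\Z/L\Z)^2$. For a bond
$e=(x,y)$, let $k_e\in SO(3)$ be the parallel transport along the segment from
$y/L$ to $x/L$. Let $Z_L(\omega)$ be the partition function of
$\sum_eV_v(\sigma_x,k_e\sigma_y)$. It does not depend on the frames. Twisted
boundary conditions correspond to flat connections, so it is enough to prove that
$Z_L(\omega)/Z_L(I,I)\to1$ for every $\omega$. Recall that there are two
isomorphism classes of bundles, distinguished by the Stiefel-Whitney class
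$w_2\in\Z_2$. We proceed in three steps.

\medskip
{\em Step 1---Connections on the same bundle.} Put
$\hat J_e=J_e(\sigma_x,k_e\sigma_y)$. If the transports move with
$\partial_tk_e=X_ek_e$, then
\begin{equation}\label{deriv2}
\frac{d}{dt}\ln Z=\sum_eX_e\cdot\av{\hat J_e}.
\end{equation}
Let $e$ start at $x$, and let $\varrho\le r\le L/8$. Suppose that $B_r(x)$ is free
and that the connection is smooth, with curvature at most $M$, on the square of
half-side $2r/L$ centered at $x/L$. Use on this square the frames obtained by
radial parallel transport. Then $k_{e'}=I+O(Mr/L^2)$ for every bond $e'$ that
meets $B_r(x)$. Comparing with the untwisted system in $B_r(x)$ and using
Proposition \ref{bulk}, we obtain
\begin{equation}\label{curved}
|\av{\hat J_e}|\le C\big(r^{-9}+Mr^3L^{-2}\big).
\end{equation}
The left-hand side does not depend on the frames.

Now let $\omega_0,\omega_1$ be smooth connections on the same bundle, and
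interpolate linearly between them. The curvature stays bounded and $X_e=O(1/L)$.
By \eqref{curved} with $r=L^{1/6}$, each of the $O(L^2)$ terms in \eqref{deriv2}
is $O(L^{-5/2})$. Hence
\begin{equation}\label{same}
Z_L(\omega_1)/Z_L(\omega_0)\to1\qquad\mbox{as }L\to\infty .
\end{equation}

\medskip
{\em Step 2---Insertion of a vortex.} Fix $m$. Choose $b>0$ and points
$z_1,\dots,z_m$ such that the closed discs of radius $2b$ around them are disjoint
and embedded in the torus. We may assume that no $Lz_i$ lies on a bond, for any
integer $L$, since this excludes only countably many lines. Let $\phi$ be a smooth
function that equals $1$ near $0$ and vanishes on $[b,\infty)$. Let $\vartheta_i$
now denote the polar angle around $z_i$, and define on the trivial bundle over the
punctured torus
$$
\omega^i=\phi(|z-z_i|)\,d\vartheta_i\,e_3,\qquad
\omega_I=\sum_{i\in I}\omega^i .
$$
Near $z_i$, the form $\omega^i$ is removed by a change of frame along the loop
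$e^{\pm\vartheta_ie_3}$, which generates $\pi_1(SO(3))$. So $\omega_I$ extends to
a smooth connection on a bundle with $w_2=|I|\bmod2$.

Let $U_i$ be the set of sites within distance $3bL/2$ of $Lz_i$. Fix the spins
outside $U_i$, and consider the connections $t\omega^i$ for $0\le t\le1$. Away
from $z_i$ their curvature is bounded by a constant $M(b)$. Write
$R_e=|x-Lz_i|$ for a bond $e$ that starts at $x$. In \eqref{deriv2} we have
$|X_e|\le C/(1+R_e)$, and $X_e=0$ unless $R_e\le bL+C$. When $R_e\ge4\varrho$ we
use \eqref{curved} with $r=\min\{R_e/4,L^{1/6}\}$. This gives
$$
\left|\frac{d}{dt}\ln Z\right|
\le C\sum_{R_e\le bL+C}\frac{(1+R_e)^{-9}+(1+M(b))L^{-3/2}}{1+R_e}
\le C+C(b)L^{-1/2}.
$$
So for large $L$ the insertion of $\omega^i$ multiplies the partition function of
$U_i$ by a factor in $[C_0^{-1},C_0]$, where $C_0$ does not depend on $m$ or $b$.

\medskip
{\em Step 3---Parity.} Let $Y_0=Z_L(I,I)$, and let $Y_1=Z_L(\omega_*)$ for a fixed
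connection $\omega_*$ on the nontrivial bundle. For fixed $m$, \eqref{same} shows
that the hypothesis of Lemma \ref{parity} holds with $\delta\to0$ as $L\to\infty$.
Therefore
$$
\limsup_{L\to\infty}\left|\ln\frac{Y_1}{Y_0}\right|
\le\ln\frac{1+\kappa^m}{1-\kappa^m}.
$$
Since $m$ is arbitrary, $Y_1/Y_0\to1$. Together with \eqref{same}, this proves the
claim for connections on both bundles.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

All constants in this section are absolute. Let $\mathcal T$ be the space of
fields $\varphi:\Z^2\to\R^{3\times3}$ with $\varphi_{x+Le_j}=k_j\varphi_x$, and
put $\cE(\varphi)=\sum_e|d\varphi(e)|^2$, the sum being taken over one period. The
form $\cE$ is positive definite on $\mathcal T$, because $k_1$ and $k_2$ have no
common nonzero fixed vector. We have
$Z_L(k_1,k_2)=\int e^{-\beta\cE(\sigma)/2}d\sigma$, where the integral is over the
$SO(3)$-valued fields in $\mathcal T$.

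Fix an integer $n\ge1$ with $2^{n+3}+1\le L$. For $1\le j\le n$, a {\em square of
level $j$} is a box $Q=B_{2^{j+2}}(z)$, considered modulo the periods. Let
$\varphi_Q$ be the mean of $\varphi$ on $Q$, and set
$$
v_Q(\varphi)=\frac1{|Q|}\sum_{x\in Q}|\varphi_x-\varphi_Q|^2 .
$$
Given a configuration $\sigma$, call $Q$ {\em rough} if $v_Q(\sigma)\ge1/100$.
Call a family of $n$ squares {\em admissible} if all centers lie within distance
$D=n2^{n+4}$ of one site, and either the levels are distinct or the squares are
disjoint. Distances are taken in the supremum metric of the torus. The number of
admissible families is at most $L^2(n(2D+1)^2)^n\le L^2e^{Cn^2}$.

\begin{lemma}\label{rough}
Every $SO(3)$-valued $\sigma\in\mathcal T$ has an admissible family of rough
squares.
\end{lemma}

\begin{proof}
Extend $\sigma$ to $\R^2$ by making it constant on the unit cell centered at each
site. Let $\bar\sigma(x,r)$ be its mean on $x+[-r,r]^2$. This function is
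continuous in $(x,r)$ and satisfies the twisted boundary conditions in $x$.
Suppose that $x$ lies in the closed cell of $z$, that $2^j\le r\le2^{j+1}$, and
that the square $Q$ of level $j$ centered at $z$ is not rough. Then the mean of
$|\sigma-\bar\sigma(x,r)|^2$ on $x+[-r,r]^2$ is at most $81v_Q(\sigma)<1$. So
$\bar\sigma(x,r)$ is at distance less than $1$ from $SO(3)$, and its determinant
is positive.

Let $\mathcal B$ be the union, on the torus, of the closed cells of the centers of
all rough squares. We claim that some connected component of $\mathcal B$ contains
the center of a rough square of every level. Suppose not, and choose a missing
level $j(K)$ for each component $K$. Take a continuous function $r$ on the torus,
with values in $[2,2^n]$, that equals $2^{j(K)}$ on each $K$. Then
$\det\bar\sigma(x,r(x))>0$ for all $x$. The orthogonal factor in the polar
decomposition of $\bar\sigma(x,r(x))$ is a continuous map $S:\R^2\to SO(3)$ with
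$S(x+Le_j)=k_jS(x)$. Lift $S$ to $SU(2)$. The two translations commute, so
suitable lifts of $k_1$ and $k_2$ commute. But these lifts are
$\pm{\bf i}$ and $\pm{\bf j}$ in the unit quaternions, a contradiction.

Let $K$ be a component as in the claim, and let $z$ be a site in $K$. If all sites
of $K$ are within distance $D$ of $z$, take one rough square of each level
centered in $K$. Otherwise, since $K$ is connected, it contains sites at distance
$i2^{n+4}$ from $z$ for $i=0,\dots,n-1$. Rough squares centered at these sites are
disjoint.
\end{proof}

\begin{lemma}\label{form}
Let $\mathcal F$ be admissible, and let $v=\sum_{Q\in\mathcal F}v_Q$. Then
$v\le C_1\cE$ on $\mathcal T$, and the trace of $v$ with respect to $\cE$ is at
most $Cn^2$.
\end{lemma}

\begin{proof}
Let $\chi_Q$ be $|Q|^{-1/2}$ times the indicator function of the set of bonds
inside $Q$. The Sobolev-Poincar\'e inequality from $W^{1,1}$ to $L^2$ on a lattice
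square gives
$$
v_Q(\varphi)\le C\Big(\sum_e\chi_Q(e)\,|d\varphi(e)|\Big)^2 .
$$
For squares of levels $i$ and $j$ we have
$\sum_e\chi_Q\chi_{Q'}\le C2^{-|i-j|}$, and this sum vanishes if the squares are
disjoint. So the Gram matrix of $(\chi_Q)_{Q\in\mathcal F}$ has bounded row sums,
hence bounded norm. This proves that $v\le C_1\cE$.

Let $(\varphi_i)$ be an $\cE$-orthonormal basis of $\mathcal T$. For $x,y\in Q$
and each of the nine matrix entries, $\sum_i(\varphi_i(x)-\varphi_i(y))^2$ is the
supremum of $(\varphi(x)-\varphi(y))^2$ over $\cE(\varphi)\le1$. This is at most
the effective resistance between $x$ and $y$ in $Q$, which is at most
$C\ln|Q|\le Cn$. Since $v_Q(\varphi)$ is half the mean of
$|\varphi(x)-\varphi(y)|^2$ over $Q\times Q$, we get $\sum_iv_Q(\varphi_i)\le Cn$.
Summing over $Q$ gives the trace bound.
\end{proof}

The next lemma joins the inequalities of \cite{FSS} and \cite{BFS}. We recall the
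argument.

\begin{lemma}\label{domination}
If $L\ge4$ is even, then
$\int e^{-\beta\cE(\sigma-\varphi)/2}d\sigma\le Z_L(I,I)$ for every
$\varphi\in\mathcal T$.
\end{lemma}

\begin{proof}
To each bond of the torus assign an affine isometry $T_e$ of $\R^{3\times3}$, and
put
$$
Z(T)=\int\exp\Big(-\frac\beta2\sum_{e=(x,y)}|\sigma_x-T_e\sigma_y|^2\Big)d\sigma .
$$
The integral in the lemma has this form. The function $Z$ attains its maximum,
since it is continuous and tends to zero when any translation part tends to
infinity. Choose a maximizer with the least number $N(T)$ of bonds such that
$T_e\ne{\rm id}$, and suppose that $N(T)>0$.

Take the reflection of the torus in the perpendicular bisector of one such bond.
It exchanges two halves of the torus. The Gaussian kernel has a positive Fourier
transform. Applying this fact to the bonds that join the two halves, and then the
Cauchy-Schwarz inequality, we get $Z(T)^2\le Z(T^+)Z(T^-)$. Here $T^\pm$ is
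obtained by keeping one half, reflecting it onto the other, and putting the
identity on the joining bonds. The last point uses
$|T_e\sigma-T_e\sigma'|=|\sigma-\sigma'|$. So both $T^\pm$ are maximizers, while
$N(T^+)+N(T^-)<2N(T)$. This is a contradiction. Hence the maximum is
$Z({\rm id})=Z_L(I,I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Expanding the square in Lemma \ref{domination}, we obtain
\begin{equation}\label{subgauss}
\int e^{-\beta\cE(\sigma)/2}\,e^{\beta\cE(\sigma,\varphi)}\,d\sigma
\le Z_L(I,I)\,e^{\beta\cE(\varphi)/2}.
\end{equation}
Fix an admissible family. Let $(\varphi_i)$ be an $\cE$-orthonormal basis that
diagonalizes $v/C_1$, with eigenvalues $\mu_i$. By Lemma \ref{form},
$0\le\mu_i\le1$ and $\sum_i\mu_i\le Cn^2$. Average \eqref{subgauss} over
$\varphi=\sum_i(\mu_i/2\beta)^{1/2}\xi_i\varphi_i$, where the $\xi_i$ are
independent standard Gaussian variables. The result is
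$$
\int e^{-\beta\cE(\sigma)/2}\,e^{\beta v(\sigma)/(4C_1)}\,d\sigma
\le Z_L(I,I)\prod_i\Big(1-\frac{\mu_i}2\Big)^{-1/2}\le Z_L(I,I)\,e^{Cn^2}.
$$
If all squares of the family are rough, then $v(\sigma)\ge n/100$. Summing over
the admissible families and using Lemma \ref{rough}, we find that
$$
\frac{Z_L(k_1,k_2)}{Z_L(I,I)}\le L^2\exp\big(C_2n^2-c_0\beta n\big).
$$
Take $n=\lfloor c_1\min\{\beta,\ln L\}\rfloor$ with
$c_1=\min\{1/2,c_0/(2C_2)\}$. If $\beta$ and $L$ are large, this choice is allowed
and the right-hand side is at most $L^2\exp(-c_2\beta\min\{\beta,\ln L\})$. When
$\beta\ge4/c_2$ and $\ln L\le c_2\beta^2/4$, the factor $L^2$ is absorbed by half
of the exponent. This proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBM} J.~Bourgain, H.~Brezis and P.~Mironescu. Lifting, degree, and
distributional Jacobian revisited. {\em Comm. Pure Appl. Math.}, 58:529--551,
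2005.

\bibitem{BFS} D.~Brydges, J.~Fr\"ohlich and E.~Seiler. On the construction of
quantized gauge fields. I. General results. {\em Ann. Physics}, 121:227--284,
1979.

\bibitem{Can} G.~Canevari. Biaxiality in the asymptotic analysis of a 2-D
Landau-de Gennes model for liquid crystals. arXiv:1307.8065.

\bibitem{DDL} G.~Delfino, Y.~Diouane and N.~Lamsen. Absence of nematic
quasi-long-range order in two-dimensional liquid crystals with three director
components. arXiv:2005.06307.

\bibitem{DHY} J.~Ding, F.~Huang and P.~Yang. Exponential decay for the
two-dimensional Heisenberg model. arXiv:2611.04908.

\bibitem{vES} A.~C.~D. van Enter and S.~B. Shlosman. First-order transitions for
$n$-vector models in two and more dimensions: rigorous proof. {\em Phys. Rev.
Lett.}, 89:285702, 2002.

\bibitem{FPB} A.~I. Fari\~nas-S\'anchez, R.~Paredes and B.~Berche. Evidence for a
topological transition in nematic-to-isotropic phase transition in two dimensions.
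{\em Phys. Lett. A}, 308:461, 2003.

\bibitem{FSS} J.~Fr\"ohlich, B.~Simon and T.~Spencer. Infrared bounds, phase
transitions and continuous symmetry breaking. {\em Comm. Math. Phys.}, 50:79--95,
1976.

\bibitem{FS} J.~Fr\"ohlich and T.~Spencer. The Kosterlitz-Thouless transition in
two-dimensional abelian spin systems and the Coulomb gas. {\em Comm. Math. Phys.},
81:527--602, 1981.

\bibitem{GM} D.~Golovaty and J.~A. Montero. On minimizers of a Landau-de Gennes
energy functional on planar domains. arXiv:1307.4437.

\bibitem{Has} M.~Hasenbusch. $O(N)$ and $RP^{N-1}$ models in two dimensions.
{\em Phys. Rev. D}, 53:3445, 1996.

\bibitem{KK} H.~Kawamura and M.~Kikuchi. Free-vortex formation and topological
phase transitions of two-dimensional spin systems. {\em Phys. Rev. B}, 47:1134,
1993.

\bibitem{KM} H.~Kawamura and S.~Miyashita. Phase transition of the two-dimensional
Heisenberg antiferromagnet on the triangular lattice. {\em J. Phys. Soc. Jpn.},
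53:4138--4154, 1984.

\bibitem{KYO} H.~Kawamura, A.~Yamamoto and T.~Okubo. $Z_2$-vortex ordering of the
triangular-lattice Heisenberg antiferromagnet. {\em J. Phys. Soc. Jpn.},
79:023701, 2010.

\bibitem{KZ} H.~Kunz and G.~Zumbach. Topological phase transition in a
two-dimensional nematic $n$-vector model: a numerical study. {\em Phys. Rev. B},
46:662, 1992.

\bibitem{OK} T.~Okubo and H.~Kawamura. Possibility of a topological phase
transition in two-dimensional $RP^3$ model. arXiv:2112.15053.

\bibitem{OAI} OpenAI. Exponential decay in two-dimensional classical $O(n)$
models. Preprint, September 2026, {\tt github.com/openai/math}.

\bibitem{Osh} M.~Oshikawa. Faster-than-power-law decay of order parameter
correlations in the two-dimensional RP$^2$ model: a rigorous result by
vibe-proving. arXiv:2610.41256.

\end{thebibliography}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

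We prove Proposition \ref{bulk}. As said in the introduction, the idea of using
commutators of oscillating rotations on many scales is that of \cite{OAI}.
Repeated indices $a,b,c,d,m$ are summed over $\{1,2,3\}$, and $\|\cdot\|$ is the
$L^2$ norm for $\av{\cdot}$. For a scalar function $f$ supported on free sites,
and scalar functions $\omega,\omega'$ on bonds, put
$$
D_f^a=\sum_xf(x)D_x^a,\qquad J(\omega)=\sum_e\omega(e)J_e,\qquad
H_f=(D_f^aH)_{a}=J(df),
$$
$$
[\omega,\omega']=\sum_e\omega(e)\,\omega'(e)\av{D_y^aD_y^aV_e},\qquad e=(x,y).
$$
The form $[\cdot,\cdot]$ is bounded on $\ell^2$. For each fixed $a$ we have
$D_f^aH_f^a=\sum_edf(e)^2(D_y^a)^2V_e$, with no sum over $a$. So \eqref{ibp},
applied to $H_f^a$ and to $(H_f^a)^3$, gives
\begin{equation}\label{moments}
\|H_f\|^2=[df,df],\qquad\av{|H_f|^4}\le C\Big(\sum_edf(e)^2\Big)^2 .
\end{equation}

\medskip
{\em Step 1---A second-order identity.} For $\phi,\psi$ supported on free sites,
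let $\omega(x,y)=\phi(x)\psi(y)-\psi(x)\phi(y)$ and
$$
\cA^c=\frac12\epsilon_{cab}\big(D_\phi^aD_\psi^b-D_\psi^aD_\phi^b\big)
=\frac12\sum_{x\ne y}\omega(x,y)\,\epsilon_{cab}D_x^aD_y^b .
$$
This operator is symmetric with respect to the product of the measures $\lambda$.
Hence $R^c=e^H\cA^ce^{-H}$ satisfies
\begin{equation}\label{adjoint}
\av{R^cF}=\av{\cA^cF}.
\end{equation}
Fix $e=(x,y)$ and write $M_a=D_y^a$. Then $\epsilon_{cab}M_aM_b=M_c$ and
$D_x^aV_e=-M_aV_e$. On functions of $(\sigma_x,\sigma_y)$ the operator $\cA^c$
acts as $\omega(e)\epsilon_{cab}D_x^aM_b$. Consequently
$$
\cA^cV_e=\omega(e)J_e^c,\qquad
\cA^cJ_e^d=-\omega(e)\,\epsilon_{cab}M_bM_dM_aV_e .
$$
Contract the second formula with $\delta_{cd}$ and with $\epsilon_{cdm}$. Since
$M_aM_a$ commutes with $M_m$, we get
\begin{equation}\label{casimir}
\cA^cJ_e^c=-\omega(e)M_aM_aV_e,\qquad
\epsilon_{cdm}\cA^cJ_e^d=-\omega(e)[M_m,M_aM_a]V_e=0 .
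\end{equation}
It follows that
\begin{equation}\label{Rform}
R=H_\phi\times H_\psi-J(\omega),\qquad
\av{R\cdot J(\omega')}=-[\omega,\omega'] .
\end{equation}
Expanding $\|R+J(\omega)\|^2$ and using \eqref{Rform}, we obtain
\begin{equation}\label{Rbound}
\|R\|^2\le\|H_\phi\times H_\psi\|^2+2[\omega,\omega].
\end{equation}

\medskip
{\em Step 2---One scale.} Let the free set be $B_{4N}=B_{4N}(0)$. Fix a smooth
function $f_0$ that equals $1$ for $|x|_\infty\le2$ and vanishes for
$|x|_\infty\ge3$, and put $f(x)=f_0(x/N)$. Fix $\chi\in C_c^\infty((-1,1)^2)$ with
$\sum_{z\in\Z^2}\chi(\cdot-z)^2=1$. For $\varrho\le r\le N/2$ and
$k=(z,j)\in\Z^2\times\{1,2\}$, define
$$
\phi_k+i\psi_k=\chi(x/r-z)\,e^{ix_j/r},\qquad
c_k=\frac rN\,\partial_jf_0(rz/N).
$$
At most $CN^2/r^2$ of the $c_k$ are nonzero, and $|c_k|\le Cr/N$. The
corresponding $\phi_k$ and $\psi_k$ are supported in $B_{4N}\setminus B_N$. Let
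$\cA_k,\omega_k,R_k$ be the objects of Step 1 for this pair, and put
$\omega^{(r)}=\sum_kc_k\omega_k$ and $R^{(r)}=\sum_kc_kR_k$.

For $e=(x,x+v)$ we have
$$
\omega_k(e)=\chi(x/r-z)\,\chi((x+v)/r-z)\sin(v_j/r).
$$
Therefore $\omega^{(r)}(e)=df(e)+O(r/N^2+1/(rN))$, and
\begin{equation}\label{approx}
\|\omega^{(r)}-df\|_{\ell^2}\le C(r/N+1/r),\qquad\|df\|_{\ell^2}\le C .
\end{equation}
The $\ell^2$ norms of $d\phi_k$, $d\psi_k$ and $\omega_k$ are bounded. So
$\|R_k\|\le C$ by \eqref{moments} and \eqref{Rbound}. By \eqref{adjoint}, $R_k$ is
orthogonal to $R_{k'}$ unless the supports are within distance $\varrho$ of each
other, which for given $k$ happens for a bounded number of $k'$. Hence
\begin{equation}\label{diag}
\|R^{(r)}\|^2\le C\sum_kc_k^2\le C .
\end{equation}

\medskip
{\em Step 3---Two scales.} Let $r\le r'$, and use primes for the objects at scale
$r'$. By \eqref{adjoint} and \eqref{Rform},
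$$
\av{R^{(r)}\cdot R^{(r')}}=[\omega^{(r)},\omega^{(r')}]
+\sum_{k,k'}c_kc'_{k'}
\av{\epsilon_{cdm}\cA_k^c\big(H^d_{\phi'_{k'}}H^m_{\psi'_{k'}}\big)} .
$$
Expand the last expression by the Leibniz rule. The terms in which both
derivatives fall on the same factor vanish by \eqref{casimir}. Every other term is
a product of two factors of the type $D^a_{\phi_k}H^d_{\phi'_{k'}}$. Such a factor
is at most $Cr^2/r'$, since it is a sum over at most $Cr^2$ bonds and
$|d\phi'_{k'}|\le C/r'$. For each $k$, only a bounded number of $k'$ contribute.
So the sum is at most $C(N^2/r^2)(rr'/N^2)(r^2/r')^2$, that is,
\begin{equation}\label{cross}
\av{R^{(r)}\cdot R^{(r')}}=[\omega^{(r)},\omega^{(r')}]+O(r^3/r').
\end{equation}

Fix $n$, put $r_i=N^{4^{i-n-1}}$ for $1\le i\le n$, and let
$\bar R=\frac1n\sum_iR^{(r_i)}$. As $N\to\infty$, the error terms in
\eqref{approx} and \eqref{cross} tend to zero. From \eqref{moments},
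\eqref{Rform}, \eqref{diag} and \eqref{cross} we get
\begin{equation}\label{small}
\|H_f+\bar R\|^2\le[df,df]\Big(1-2+\frac{n^2-n}{n^2}\Big)+\frac Cn+o(1)
\le\frac Cn+o(1),
\end{equation}
uniformly in the fixed spins.

\medskip
{\em Step 4---Iteration.} Let $\Phi$ be a smooth $\R^3$-valued function of the
spins in $B_N$ such that $\Phi(k\sigma)=k\Phi(\sigma)$ for all $k\in SO(3)$. Since
$f=1$ on $B_N$, we have $D_f^a\Phi=-e_a\times\Phi$. By \eqref{adjoint},
$\av{\Phi\bar R^a}=0$. Hence, by \eqref{ibp},
$$
-e_a\times\av\Phi=\av{\Phi\,(H_f^a+\bar R^a)} .
$$
Square, sum over $a$, and use \eqref{small} with $n$ arbitrary. We conclude that
$|\av\Phi|\le\delta_N\|\Phi\|_\infty$, where $\delta_N\to0$ as $N\to\infty$ and
$\delta_N$ does not depend on $\Phi$ or on the fixed spins.

Now let $e$ start at $0$. Let $\Phi_r$ be the expectation of $J_e$ with free set
$B_r$, regarded as a function of the other spins. For $r\ge\varrho$ it is smooth,
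equivariant, and depends only on the spins in $B_{2r}$. Taking $N=2r$, we find that
$\|\Phi_{8r}\|_\infty\le\delta_{2r}\|\Phi_r\|_\infty$. For large $r$ we have
$\delta_{2r}\le8^{-A}$, and $\|\Phi_r\|_\infty$ is non-increasing. Therefore
$\|\Phi_r\|_\infty\le C_A(1+r)^{-A}$. Translating, and conditioning on the spins
outside $B_r(x)$, we obtain Proposition \ref{bulk}. \qed

\end{document}
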